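\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand\mux{\mathrm{MUX}}
\newcommand\M{\mathcal{M}}
\newcommand\Mlin{\mathcal{M}_{\mathrm{lin}}}
\newcommand\rk{\operatorname{rk}}

\title{The Second Term in the Circuit Complexity of the Multiplexer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multiplexer receives $n$ data bits and a binary address, and returns the
addressed bit. Its circuit complexity over the basis of all binary gates has
been known to lie between $2n-2$ (Paul, 1977) and $2n+O(\sqrt n)$ (Klein and
Paterson, 1980). We prove that it is $2n+\Theta(\sqrt n)$, with a lower bound
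of $2n+\sqrt{2n}-O(n^{1/4})$. We also construct circuits with
$2n+\sqrt{3n}+O(n^{1/3})$ gates, which improves on the roughly $2n+2\sqrt n$
gates given by the method of Klein and Paterson. Finally, we show that their
method has the optimal second term among circuits that are linear in the data.
\end{abstract}

\section{Introduction}

This paper concerns the number of gates needed to read one bit from a table.
The \emph{multiplexer}, also called the storage access function, has $n=2^k$
data inputs and $k$ address inputs, and its value is the data input named by
the address. A binary tree of two-way switches computes it with $3n-3$ gates.
Klein and Paterson~\cite{KP80} reduced this to $2n+O(\sqrt n)$ by arranging
the data in a square table and sharing one decoder among the rows. With
balanced parameters their method gives $2n+2\sqrt n+O(n^{1/4})$ gates, see
Section~\ref{sec:kp}.

In the other direction, Paul~\cite{P77} proved that $2n-2$ gates are necessary
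even if all binary gates are allowed. This is one of the textbook applications
of gate elimination~\cite{W87}. The gap between the two results has remained
since then, and they are the bounds recorded in the recent survey of
Sergeev~\cite{S26}. Carmosino, Dang and Jackman~\cite{CDJ26} point out the gap
and propose the study of optimal multiplexer circuits in connection with the
minimum circuit size problem. For the restricted basis $\{\wedge,\vee,\neg\}$,
a lower bound of the form $2n+c\sqrt n$ with $c$ close to $1/3$ was announced
by Rumyantsev~\cite{R05}, in an abstract that we know only at second hand.
For the full basis, we are not aware of any earlier lower bound of the form
$2n+n^{\Omega(1)}$.

We determine the order of the second term. Every circuit of arbitrary binary
gates for the multiplexer has at least $2n+\sqrt{2n}-O(n^{1/4})$ gates. The
constant $2$ obtained by the method of Klein and Paterson, however, is not
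optimal: $2n+\sqrt{3n}+O(n^{1/3})$ gates suffice, even without parity gates.
The saving comes from gates that carry data for some addresses and decode the
address for others. We also treat circuits that never multiply two
data-dependent values. In this class the second term is asymptotically equal to
$2\sqrt n$. The exact constant for general circuits is left open.

The lower bound has two parts, an elimination argument leading to a regular
form and a counting argument for that form. This division, and the term
\emph{regular form}, are those of Ku\v{c}era, Savick\'y and Vorel~\cite{KSV19},
who used them for CNF encodings of the at-most-one constraint. In the
elimination we substitute functions for data inputs, as Paul did, and we reverse
paths of parity gates, a device used in~\cite{DK11,FGHK16}. The counting
argument partitions the data inputs into classes, each of which yields a
triangular matrix over $\mathbb F_2$. In the upper bound, the square table is
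replaced with a multipartite arrangement. Such a replacement was used by
Krapivin, Przybocki and Subercaseaux~\cite{KPS26} to improve the second term
for the threshold-2 function.

Section~\ref{sec:results} contains the definitions, the main result
(Theorem~\ref{thm:main}) and the statement of the reduction to regular form
(Theorem~\ref{thm:structure}). The upper bounds are proved in
Section~\ref{sec:constructions} and the reduction in Section~\ref{sec:regular}.
Section~\ref{sec:general} gives the lower bound for general circuits and
Section~\ref{sec:linear} the one for circuits linear in the data. Open
questions and a summary follow in Sections~\ref{sec:further}
and~\ref{sec:conclusion}.

\section{Definitions and Results}\label{sec:results}

\subsection{Circuits and the Multiplexer}

A \emph{circuit} is a directed acyclic graph whose nodes are \emph{inputs} and
\emph{gates} and whose edges are called \emph{wires}. A gate has two incoming
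wires and applies an arbitrary Boolean function to its two \emph{arguments}.
One node is the \emph{output}. The \emph{size} $|C|$ of a circuit $C$ is its
number of gates. Every node counts as its own ancestor and descendant.

A function that depends on both of its arguments $u,v$ is either of
\emph{XOR type}, $u\oplus v\oplus\varepsilon$, or of \emph{AND type},
$((u\oplus\sigma)\wedge(v\oplus\tau))\oplus\varepsilon$, where
$\sigma,\tau,\varepsilon$ are constants. In the second case $\sigma$ is the
\emph{blocking value} of $u$ and $\tau$ is that of $v$. Either of them makes
the gate constant.

\begin{definition}
Let $n=2^k$. The function $\mux_n(a,x)$ of $a\in\{0,1\}^k$ and
$x\in\{0,1\}^n$ equals $x_j$ when $a$ is the binary representation of $j-1$.
The minimum size of a circuit for $\mux_n$ is denoted by $\M(n)$. A circuit is
\emph{linear in the data} if each of its AND-type gates has an argument that is
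not a descendant of any $x_j$. The minimum size of such a circuit for $\mux_n$
is denoted by $\Mlin(n)$.
\end{definition}

\subsection{Selectors}

For the lower bounds we need a class of circuits that is closed under the
removal of data inputs.

\begin{definition}
A \emph{selector} is a circuit $C$ with $k$ address inputs and $n\ge1$ data
inputs $x_1,\dots,x_n$, together with assignments $\alpha_1,\dots,\alpha_n$ to
the address inputs, such that under $\alpha_j$ the output, as a function of the
data, is $x_j$ or $\neg x_j$. Its \emph{excess} is $e=|C|-2n+2$.
\end{definition}

If $n\ge2$, substituting any function of the other inputs for $x_j$ preserves
the selector property for the remaining data inputs. So does negating a data
input or the output.

Suppose that a gate has a constant argument, has two equal arguments, or ignores
an argument. Then it computes a constant, another node, or the negation of
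another node, and it can be removed by adjusting its successors. This applies
also to the output gate, since the output of a selector is not constant and may
be negated. Gates with no path to the output can be removed as well. A selector
is \emph{reduced} if none of these removals is possible. In a reduced selector
the output has no outgoing wire and every other gate has at least one.

\subsection{The Main Result}

\begin{theorem}\label{thm:main}
For $n=2^k$ the following bounds hold.
\begin{enumerate}
\item\label{main:lower} $\M(n)\ge 2n+\sqrt{2n}-O(n^{1/4})$.
\item\label{main:upper} $\M(n)\le 2n+\sqrt{3n}+O(n^{1/3})$, and AND-type gates
suffice for this bound.
\item\label{main:linear}
$2n+2\sqrt n-k-4\le\Mlin(n)\le 2n+2\sqrt n+O(n^{1/4})$.
\end{enumerate}
In particular, $\M(n)=2n+\Theta(\sqrt n)$.
\end{theorem}

For a table of $n$ words with $w$ bits each, the upper bound recorded
in~\cite{S26} is $2wn+O(\sqrt{wn})$. Its second term also has the right order
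when $w=o(n)$.

\begin{corollary}
If $n$ and $w$ are powers of two, a circuit with $w$ outputs that returns the
addressed word has at least $2wn+\sqrt{2wn}-3w-O((wn)^{1/4})$ gates.
\end{corollary}
\begin{proof}
Selecting one of the outputs with $3w-3$ more gates gives a circuit for
$\mux_{wn}$.
\end{proof}

We now describe the regular form. Let $C$ be a reduced selector with $n\ge2$
and consider the following condition.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Every data input $x_j$ has exactly one outgoing wire, and this
wire enters an AND-type gate, denoted by $z_j$.
\end{enumerate}
Under~\ref{R1} the gates $z_j$ are distinct. Indeed, if $x_i$ and $x_j$ entered
the same gate, the blocking value of $x_i$ would make the output independent
of $x_j$. After negating $x_j$ and $z_j$ where necessary, we always assume that
\[
z_j=x_j\wedge c_j ,
\]
where the \emph{control} $c_j$ is a node other than a data input, or the
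negation of such a node. Graph-theoretic terms applied to $c_j$ refer to this
node.

The \emph{body} $D$ of $C$ is obtained by deleting the data inputs and all wires
entering the gates $z_j$, which become inputs of $D$. A node of $D$ is
\emph{pure} if it is not a descendant in $D$ of any address input, and
\emph{impure} otherwise. The second condition is the following.
\begin{enumerate}[label=(R\arabic*),start=2]
\item\label{R2} Every pure node has exactly one outgoing wire in $D$.
\end{enumerate}

\begin{definition}
A selector is in \emph{regular form} if it is reduced, has at least two data
inputs, and satisfies~\ref{R1} and~\ref{R2}.
\end{definition}

\begin{theorem}\label{thm:structure}
Let $C$ be a selector with $k$ address inputs, $n$ data inputs and excess $e$.
Then $e\ge0$ and at least one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item\label{st:a} There is a selector with $k$ address inputs, at least
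$n-(e+k+1)$ data inputs and excess at most $e-1$.
\item\label{st:b} $n\le e+k+1$.
\item\label{st:c} $C$ is in regular form.
\end{enumerate}
\end{theorem}

The inequality $e\ge0$ is Paul's bound. We shall prove that $n$ is at most about
$e^2/2$. Case~\ref{st:a} is compatible with this estimate, because $e^2/2$ drops
by about $e$ when $e$ drops by one. The main task is therefore to prove the
estimate for selectors in regular form.

\section{Known and New Constructions}\label{sec:constructions}

A \emph{decoder} with $m$ outputs receives a number $i<m$ in binary and computes
the indicators of its $m$ possible values. It can be built from
$m+O(\sqrt m)$ AND-type gates, by decoding the two halves of the bits separately
and spending one gate on each output. Anything computable from the address in
time polynomial in $k$ costs $k^{O(1)}$ AND-type gates, which is negligible below.

\subsection{The Klein--Paterson Circuit}\label{sec:kp}

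Let $m=\lceil\sqrt n\,\rceil$ and arrange the data in $m'\le m$ nonempty rows
of length at most $m$. Compute the row and column numbers from the address, and
decode the column number into $d_1,\dots,d_m$. For each row $i$ compute
$\bigoplus_\ell (d_\ell\wedge x_{i,\ell})$. The rows take $2n-m'$ gates in
total, and it remains to select one of $m'$ values.

Doing this with a decoder takes $O(m')$ gates. Hence $2n+O(\sqrt n)$ gates
suffice for every $n$, not only for powers of two. If we use this bound for the
last step instead, the total becomes
\[
\bigl(m+O(\sqrt m)\bigr)+(2n-m')+\bigl(2m'+O(\sqrt{m'})\bigr)+k^{O(1)}
\le 2n+2\sqrt n+O(n^{1/4}).
\]
When all sums are computed by XOR gates, the circuit is linear in the data.
This proves the upper bound in part~\ref{main:linear} of Theorem~\ref{thm:main}.

\subsection{The Chain Circuit}\label{sec:chain}

Apart from two gates per data input, the above circuit pays one gate per column
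and one per row. In the next circuit, half of the gates paid for rows also serve
as column signals for later rows.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part~\ref{main:upper}]
Let $r=\lceil(n/3)^{1/6}\rceil$. The indices $\beta,\ell,i$ range over
$\{1,\dots,r\}$, and $i+\ell$ is taken modulo $r$. The circuit has $r^3+r^2$
\emph{primary controls} and further signals $s_\beta$, $p_{\beta,i}$,
$q_{\beta,i}$. All of these are functions of the address, specified below.

The circuit has $r$ layers, each consisting of $r$ chains. Chain $\ell$ of layer
$\beta$ computes
\[
v_{\beta,\ell,0}=s_\beta,\qquad
v_{\beta,\ell,i}=(v_{\beta,\ell,i-1}\vee A_{\beta,\ell,i})\wedge B_{\beta,\ell,i}.
\]
Let $K_\beta$ consist of the primary controls and all gates
$v_{\beta',\ell,i}$ with $\beta'<\beta$ and $i\ge1$. Thus
$|K_\beta|=r^3+\beta r^2$. A \emph{slot} is a tuple $(\beta,\ell,i,T,c)$ with
$T\in\{\mathrm A,\mathrm B\}$ and $c\in K_\beta$. The number of slots is
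\[
\sum_{\beta=1}^r 2r^2(r^3+\beta r^2)=3r^6+r^5\ge n .
\]
We assign the data inputs to the first $n$ slots in lexicographic order and put
\begin{align*}
A_{\beta,\ell,i}&=p_{\beta,i}\wedge
  \bigwedge_{c\in K_\beta}(x_{\beta,\ell,i,\mathrm A,c}\vee\neg c),\\
B_{\beta,\ell,i}&=q_{\beta,i+\ell}\vee
  \bigvee_{c\in K_\beta}(x_{\beta,\ell,i,\mathrm B,c}\wedge c),
\end{align*}
where the terms of unused slots are omitted. The signals put layer $\beta$ into
one of four modes.
\begin{itemize}
\item \emph{Idle.} All signals of the layer are $0$. Then all
$A_{\beta,\ell,i}$ and all $v_{\beta,\ell,i}$ are $0$, whatever the data and
the values in $K_\beta$ are.
\item \emph{Pointing at $(\ell,i)$.} The signals $p_{\beta,i}$ and
$q_{\beta,i+\ell}$ are $1$ and the others are $0$. Suppose that all members of
$K_\beta$ are $0$. In chain $\ell'$, the only position $i'$ with
$B_{\beta,\ell',i'}=1$ is given by $i'+\ell'\equiv i+\ell$. The chain has value
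$0$ at its start and at all other positions. Its value at $i'$ is therefore
$p_{\beta,i'}$, which is $1$ exactly when $\ell'=\ell$. So $v_{\beta,\ell,i}$
is the only $v$-gate of the layer with value $1$.
\item \emph{Reading $(\ell,i,\mathrm A)$.} We set $s_\beta=0$, all $q$-signals
to $1$, and only $p_{\beta,i}$ among the $p$-signals to $1$. Then
$v_{\beta,\ell,r}=A_{\beta,\ell,i}$.
\item \emph{Reading $(\ell,i,\mathrm B)$.} We set $s_\beta=1$, all $p$-signals
to $0$, and only $q_{\beta,i+\ell}$ among the $q$-signals to $0$. Then
$v_{\beta,\ell,r}=B_{\beta,\ell,i}$.
\end{itemize}

Let the address name the slot $(\beta,\ell,i,T,c)$. Layer $\beta$ reads
$(\ell,i,T)$. If $c$ is primary, it is set to $1$, the other primary controls
are set to $0$, and the other layers are idle. If $c=v_{\beta',\ell',i'}$, all
primary controls are set to $0$, layer $\beta'$ points at $(\ell',i')$, and the
remaining layers are idle. In the latter case all members of $K_{\beta'}$ are
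$0$, as pointing requires. In both cases $c$ is the only member of $K_\beta$
with value $1$, and so $v_{\beta,\ell,r}=x_{\beta,\ell,i,T,c}$. The output is
obtained by selecting this chain end among the $r^2$ chain ends, with $O(r^2)$
gates.

It remains to count the gates. The functions $A$ and $B$ take exactly $2n$ gates
and the chains take $2r^3$. The addressed slot is described by a bounded number
of integers of size $O(r)$. These integers, and the sums $i+\ell$ and
$i'+\ell'$, are computable from the address in polynomial time. Decoding them
costs $O(r)$ gates, after which each of the $O(r^2)$ signals $s,p,q$ costs
$O(1)$ gates. Finally, index the primary controls by pairs from a set of size
$(r+1)\times r^2$. Each of them is the conjunction of a signal saying that $c$
is primary with a given first index and a signal giving the second index. So
they take $r^3+O(r^2)$ gates. The total is
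\[
2n+3r^3+O(r^2)+k^{O(1)}=2n+\sqrt{3n}+O(n^{1/3}).\qedhere
\]
\end{proof}

\section{Reducing a Selector to Regular Form}\label{sec:regular}

Here we prove Theorem~\ref{thm:structure}, treating the two conditions in turn.

\begin{proposition}\label{prop:R1}
Let $C$ be a reduced selector with $n\ge2$ data inputs that violates~\ref{R1}.
Then there is a selector with the same address inputs, $n-1$ data inputs and at
most $|C|-3$ gates.
\end{proposition}
\begin{proof}
Let $x_j$ violate~\ref{R1}. It is not the output, so it has an outgoing wire. If
it has at least three, setting $x_j=0$ removes three gates. Assume that it has
one or two.

Call the descendants of $x_j$ \emph{dependent}. A dependent gate is \emph{plain}
if it is of XOR type and has exactly one dependent argument and exactly one
outgoing wire. The output is dependent and not plain. Let $g$ be the first
dependent gate that is not plain, in a topological order. The dependent gates
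before $g$ form at most two paths starting at $x_j$, disjoint except for $x_j$.

We use the following \emph{reversal}. Let $x_j=u_0,u_1,\dots,u_m$, $m\ge1$, be a
path of XOR-type gates, $u_i=u_{i-1}\oplus w_i\oplus\varepsilon_i$, where no
$w_i$ is dependent. Make $u_m$ an input in place of $x_j$, and compute
$u_{i-1}=u_i\oplus w_i\oplus\varepsilon_i$ for $i=m,\dots,1$. Keep all other
wires. The size is unchanged and $u_m$ gains one outgoing wire. The circuit
remains acyclic: list the non-dependent nodes first, then $u_m,\dots,u_0$, and
then the other dependent nodes. Fixing $u_m$ to a constant amounts to
substituting a function of the other inputs for $x_j$.

There are three cases.
\begin{enumerate}
\item The gate $g$ is of XOR type and both arguments are dependent. Then $x_j$
has two wires, and both lead to $g$ through plain gates only. All paths from
$x_j$ to the output pass through $g$, where $x_j$ cancels. So the output does
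not depend on $x_j$, which is impossible.
\item The gate $g$ is of XOR type and one argument is dependent. Then $g$
computes the XOR of $x_j$ and a function of the other inputs. It is not the
output, because $n\ge2$. As it is not plain, it has at least two outgoing wires.
After reversing the path to $g$, it is an input with at least three, and fixing
it removes three gates.
\item The gate $g$ is of AND type. Let $u$ be a dependent argument. If $u=x_j$,
then $u$ has two outgoing wires, because~\ref{R1} fails for $x_j$. Otherwise
reverse the path to $u$. In both cases $u$ is an input feeding $g$ and another
gate $g'$. Fix $u$ to its blocking value for $g$. Then $g$ is constant, so it is
not the output and has a successor $g''$. If $g''\ne g'$, we remove $g,g',g''$.
The equality $g''=g'$ can hold only if no reversal was made. In that case $g'$
is constant too, and a successor of $g'$ is the third removed gate.\qedhere
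\end{enumerate}
\end{proof}

In the next three statements, $C$ is a reduced selector with $n\ge2$ that
satisfies~\ref{R1}, and $D$ is its body. A gate of $D$ is pure exactly when both
of its arguments are pure. We call it a \emph{link} if exactly one argument is
pure, and a \emph{core gate} if neither is. The \emph{origin} $o(v)$ of an impure
node $v$ is $v$ itself if $v$ is an address input or a core gate. The origin of a
link is the origin of its impure argument.

For a node $v$ of $D$, let $\varphi_v\in\mathbb F_2^n$ be the vector whose $i$-th
entry is the value of $v$ under the address $\alpha_i$ and the data $x=0$. Let
$\gamma_j$ be the corresponding vector of the control $c_j$. For a set $J$ of
indices, let $\rk J$ be the dimension of the span of $\{\gamma_j: j\in J\}$. If
$x_j$ is the only data input equal to $1$, then under $\alpha_i$ we have
$z_j=\gamma_j(i)$ and all other $z$-nodes are $0$. In particular,
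$\gamma_j(j)=1$.

\begin{lemma}\label{lem:core}
The following statements hold.
\begin{enumerate}[label=(\roman*)]
\item\label{core:path} Every $z_j$ has a path to the output in $D$.
\item\label{core:count} There are at most $e-1$ core gates.
\item\label{core:span} If $c_j$ is pure, then $\gamma_j$ is constant. Otherwise
$\gamma_j$ is in the span of $\varphi_{o(c_j)}$ and the all-ones vector. Hence
$\rk\{1,\dots,n\}\le e+k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under $\alpha_j$ and $z=0$, changing $z_j$ alone changes the output of $D$. This
gives~\ref{core:path}.

For~\ref{core:count}, take a tree in $D$ directed to the output whose leaves are
$z_1,\dots,z_n$. Suppose that it contains $p$ pure gates. At least $n+p-1$ of its
wires leave pure nodes. At most $2p$ of these enter pure gates, and the others
enter distinct links. So $D$ has at least $p+(n-p-1)=n-1$ gates that are not core
gates. Since $D$ has $|C|-n=n+e-2$ gates, the bound follows.

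For $z=0$, a pure node has a value independent of the address. A link then
computes a constant, its impure argument, or the negation of that argument.
This gives~\ref{core:span}.
\end{proof}

We say that $z_j$ \emph{drains into} a node $w$ if $D$ has a path from $z_j$ to
$w$ that contains no core gate and on which every node before $w$ has exactly
one outgoing wire in $D$.

\begin{lemma}\label{lem:drain}
Suppose that $z_j$ drains into $w$ for every $j\in V$. Then $|V|\le\rk V$ if $w$
is pure, and $|V|\le2\rk V$ otherwise.
\end{lemma}
\begin{proof}
Evaluate $D$ under an address $\alpha$, with $z_j=\zeta$ for one $j\in V$ and the
other $z$-nodes equal to $0$. Every descendant of $z_j$ lies on the path to $w$
or is a descendant of $w$. The output therefore equals $H_\alpha(\omega)$, where
$\omega$ is the value of $w$ and the function $H_\alpha$ does not depend on $j$.

Suppose that $w$ is impure. All arguments entering the path from outside are
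pure, except for the impure argument of the first link on it. That argument has
origin $o(w)$. Hence $\omega=W_j(\zeta,y)$, where $W_j$ does not depend on
$\alpha$ and $y$ is the value of $o(w)$ under $\alpha$ and $z=0$. Split $V$ into
two parts according to the bit $\varphi_{o(w)}(j)$. If $w$ is pure, there is no
$y$ and we keep $V$ as one part.

Let $i\ne j$ lie in the same part, with common bit $y$. Under $\alpha_i$,
changing $z_i$ changes the output, so $W_i(0,y)\ne W_i(1,y)$. Under $\alpha_j$,
changing $z_j$ changes the output, so $H_{\alpha_j}$ is not constant. If
$\gamma_i(j)=1$, then changing $x_i$ from $0$ to $1$ under $\alpha_j$ changes
$z_i$, $w$ and the output, a contradiction. Thus the matrix $(\gamma_i(j))$
restricted to each part is an identity matrix, and each part has at most $\rk V$
elements.
\end{proof}

\begin{proposition}\label{prop:R2}
Suppose that $C$ violates~\ref{R2} and let $d=\rk\{1,\dots,n\}$. Then $n\le d$,
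or fixing at most $d$ data inputs and removing gates gives a selector of excess
at most $e-1$.
\end{proposition}
\begin{proof}
Let $w$ be the first pure node, in a topological order, that does not have
exactly one outgoing wire in $D$. Its ancestors in $D$ form a binary tree with
root $w$. Let $z_j$, $j\in V$, be the leaves. They drain into $w$, so $|V|\le d$
by Lemma~\ref{lem:drain}.

If $|V|=n$, we are done. Otherwise Lemma~\ref{lem:core}\ref{core:path} shows that
$w$ is not the output and has an outgoing wire in $D$. So it has at least two.
Set $x_j=0$ for $j\in V$. This removes the $|V|$ gates $z_j$, the $|V|-1$ other
gates of the tree, and two successors of $w$. These are $2|V|+1$ gates, so the
excess decreases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We prove $e\ge0$ by induction on $|C|$. If $n=1$, then $e=|C|$. Let $n\ge2$. If
$C$ is not reduced, or is reduced and violates~\ref{R1}, we obtain a smaller
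selector of smaller excess by removing a gate or by Proposition~\ref{prop:R1}.
Otherwise $e\ge1$ by Lemma~\ref{lem:core}\ref{core:count}.

For the second assertion, note that~\ref{st:b} holds if $n=1$. The two reductions
just used lose at most one data input and give~\ref{st:a}. If only~\ref{R2} fails,
Proposition~\ref{prop:R2} and Lemma~\ref{lem:core}\ref{core:span}
give~\ref{st:a} or~\ref{st:b}.
\end{proof}

\section{A Lower Bound For General Circuits}\label{sec:general}

Up to and including Proposition~\ref{prop:regular}, $C$ is a selector in regular
form. Paths, wires and descendants refer to its body $D$ unless stated otherwise.
By~\ref{R2}, the output is impure, and the ancestors of a pure node $w$ form a
tree that is left only by the single outgoing wire of $w$. We call $i$ a
\emph{leaf} of $w$ if $z_i$ belongs to this tree.

The main difficulty is that controls may depend on the data, as they do in
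Section~\ref{sec:chain}. We first bound sets of data inputs that do not influence
each other's controls. We then cover almost all data inputs by such sets.

\begin{definition}
A set $J\subseteq\{1,\dots,n\}$ is \emph{decoupled} if no $c_i$ with $i\in J$ is
a descendant of any $z_j$ with $j\in J$. Given such a set and $j\in J$, an index
$i$ is \emph{active at $j$} if $i\in J$ and $\gamma_i(j)=1$. A wire entering a
gate $g$ is \emph{clear for $j$} unless the other argument of $g$ is a pure node
with a leaf active at $j$.
\end{definition}

\begin{lemma}\label{lem:clear}
If $J$ is decoupled and $j\in J$, there is a path $P_j$ from $z_j$ to the output
all of whose wires are clear for $j$.
\end{lemma}
\begin{proof}
Fix the address $\alpha_j$. If $x$ vanishes outside $J$, so does $z$, and each
control $c_i$ with $i\in J$ has the value $\gamma_i(j)$. Hence every assignment to
$z$ supported on the indices active at $j$ occurs in $C$, namely for $x=z$. It
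follows that two such assignments that differ in $z_j$ give different outputs.

Let $U$ be the set of nodes reachable from $z_j$ by clear wires, and suppose that
the output is not in $U$. We construct two such assignments under which every
descendant of $z_j$ outside $U$ has equal values. This is a contradiction. Start
with $z_j=0$ in the first assignment, $z_j=1$ in the second, and zeros elsewhere.

Call a gate $g\notin U$ a \emph{boundary gate} if it has an argument $u\in U$. Its
other argument $w$ is then pure and has an active leaf $i$. The node $w$ is not a
descendant of $z_j$. Otherwise, by~\ref{R2}, the only route out of $z_j$ would
pass through $w$ to $g$, forcing $u=w$. Consequently, the trees of the nodes $w$
of different boundary gates are disjoint and contain no descendant of $z_j$.
Moreover, with its other leaves set to $0$, the node $w$ computes $z_i$ or
$\neg z_i$. This holds because under $\alpha_i$ a change of $z_i$ alone reaches
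the output, and it must pass through $w$.

Process the boundary gates in topological order. At $g$, choose $z_i$ in each of
the two assignments as follows. If $g$ is of AND type, give $w$ its blocking
value. If $g$ is of XOR type, give $w$ the value of $u$. Then $g$ has the same
value under both assignments. The choice affects only the tree of $w$ and the
descendants of $g$, so it does not disturb the earlier steps.

Finally, let $g$ be a descendant of $z_j$ outside $U$ that is not a boundary gate.
Each argument of $g$ is either a descendant of $z_j$ outside $U$, or a node that
is affected neither by $z_j$ nor by our choices. By induction along the
topological order, $g$ has equal values as well.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $J$ be decoupled, and let $s$ be the number of core gates that are descendants
of some $z_j$ with $j\in J$. Then $|J|\le(s+1)\rk J$.
\end{lemma}
\begin{proof}
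Mark one incoming wire of each of these $s$ gates. Classify the indices $j\in J$
by the first marked wire on $P_j$, with one more class for paths having no marked
wire. It suffices to show that each class has at most $\rk J$ elements.

Fix a class and cut its paths just before their first marked wire, if there is
one. They now end at a common impure node. Every impure node on them has at most
one unmarked incoming wire from an impure node. The impure parts of the paths are
therefore final segments of a single path $S$.

Let $r_j$ be the first impure node on $P_j$. It is a link whose pure argument has
$j$ as a leaf. Order the class by the position of $r_j$ on $S$, breaking ties
arbitrarily, and let $j$ precede $i$. If $r_i\ne r_j$, then $P_j$ enters $r_i$
from its impure argument, while the other argument is pure and has the leaf $i$.
If $r_i=r_j$, then $z_i$ and $z_j$ lie in the same pure tree. At the gate where
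their paths first meet, $P_j$ enters from one argument, while the other is pure
and has the leaf $i$. In both cases $\gamma_i(j)=0$, since the wires of $P_j$ are
clear for $j$.

The matrix $(\gamma_i(j))$ restricted to the class is thus triangular with ones on
the diagonal. So the vectors $\gamma_i$ of the class are linearly independent.
\end{proof}

To estimate the number of indices that will not be covered by decoupled sets, we
use Lemma~\ref{lem:drain}. Starting at $z_j$, follow outgoing wires up to the first
node that is the output, has at least two outgoing wires, or has a wire into a core
gate. This node exists by Lemma~\ref{lem:core}\ref{core:path}. We call it the
\emph{exit} of $j$. It is a link by~\ref{R2}, and $z_j$ drains into it.

\begin{lemma}\label{lem:exits}
If there are $h$ core gates, there are at most $4h+1$ distinct exits.
\end{lemma}
\begin{proof}
At most $2h$ links have a wire into a core gate, and at most one is the output. It
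remains to show that at most $2h$ links have two or more outgoing wires.

The wires between links form a forest directed away from its roots, because a link
has one impure argument. For each wire from a link to a core gate, attach a new
leaf to that link. Every link other than the output has an outgoing wire, by
Lemma~\ref{lem:core}\ref{core:path} applied to a leaf of its pure argument. So the
extended forest has at most $2h+1$ leaves, and hence at most $2h$ branching nodes.
\end{proof}

\begin{proposition}\label{prop:regular}
A selector in regular form satisfies
$n\le e^2/2+O\bigl(e^{3/2}+(k+1)e\bigr)$.
\end{proposition}
\begin{proof}
Let $h\le e-1$ be the number of core gates and let $b=\lceil\sqrt e\,\rceil$. List
the core gates in a topological order of the whole circuit $C$. Cut the list into
blocks $B_1,\dots,B_q$ of $b$ consecutive gates, the last one possibly shorter. An
index $j$ has \emph{level} $\beta\ge1$ if $c_j$ is impure and $o(c_j)\in B_\beta$.
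All other indices have level $0$. By Lemma~\ref{lem:core}\ref{core:span}, the
indices of one positive level have rank at most $b+1$, and those of level $0$ have
rank at most $k+1$. By Lemmas~\ref{lem:drain} and~\ref{lem:exits}, the number of
indices of level $0$ is at most
\begin{equation}\label{eq:zero}
2(k+1)(4h+1).
\end{equation}

Let $j$ have level $\beta\ge1$. The gate $o(c_j)$ is an ancestor of $z_j$ in $C$,
so it precedes all core descendants of $z_j$ in the list. Call $j$ \emph{bad} if
$z_j$ has an impure descendant $v$ with $o(v)\in B_\beta$.

We claim that the bad indices with a given exit $w$ have at most two different
levels. Take such $j$, $\beta$, $v$ and a path from $z_j$ to $v$. If the path has no
core gate, then both $v$ and $w$ have the same origin as the first link after $z_j$.
So $B_\beta$ contains $o(w)$. Otherwise, $o(v)$ is the last core gate on the path,
and it is a descendant of $w$. Let $g$ be the earliest core descendant of $w$ in the
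list. Then $g$ comes after $o(c_j)$ and not after $o(v)$, so $B_\beta$ contains $g$.
Both $o(w)$ and $g$ are determined by $w$, which proves the claim. By
Lemmas~\ref{lem:drain} and~\ref{lem:exits}, the number of bad indices is at most
\begin{equation}\label{eq:bad}
4(b+1)(4h+1).
\end{equation}

Let $J_\beta$ be the set of indices of level $\beta\ge1$ that are not bad. Their
controls have origins in $B_\beta$, so $J_\beta$ is decoupled. For $j\in J_\beta$,
the core descendants of $z_j$ come after $o(c_j)$ and are not in $B_\beta$. Hence
they lie in later blocks, and Lemma~\ref{lem:rank} gives
\[
|J_\beta|\le(b+1)\bigl(\max(0,h-\beta b)+1\bigr).
\]
Since $\sum_{\beta\ge1}\max(0,h-\beta b)\le h^2/(2b)$ and $q\le b$, we obtain
\[
\sum_{\beta=1}^q|J_\beta|\le(b+1)\Bigl(\frac{h^2}{2b}+b\Bigr)
\le\frac{e^2}{2}+O(e^{3/2}).
\]
Adding~\eqref{eq:zero} and~\eqref{eq:bad} proves the proposition.
\end{proof}

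\begin{proof}[Proof of Theorem~\ref{thm:main}, part~\ref{main:lower}]
A circuit for $\mux_n$ is a selector. Let $e$ be its excess. Apply
case~\ref{st:a} of Theorem~\ref{thm:structure} until~\ref{st:b} or~\ref{st:c} holds.
This happens eventually, since the excess decreases and stays nonnegative. Let the
last selector have $n'$ data inputs and excess $e'$. The steps start at distinct
values of the excess, so
\[
n-n'\le\sum_{t=e'+1}^{e}(t+k+1)\le\frac{e^2-e'^2}{2}+(k+2)e .
\]
We bound $n'$ by~\ref{st:b} or by Proposition~\ref{prop:regular}. As $e'\le e$, this
gives
\[
n\le\frac{e^2}{2}+O\bigl(e^{3/2}+(k+1)(e+1)\bigr).
\]
If $e\ge\sqrt{2n}$, there is nothing to prove. Otherwise the error term is
$O(n^{3/4})$, because $k=\log_2 n$. Then $e^2\ge2n-O(n^{3/4})$, and so
$e\ge\sqrt{2n}-O(n^{1/4})$. The circuit has $2n+e-2$ gates, as required.
\end{proof}

\section{A Lower Bound For Circuits Linear in the Data}\label{sec:linear}

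In a circuit linear in the data, the gates that compute controls are separate from
the gates that carry data. No division into blocks is needed, and the bound improves.

\begin{lemma}\label{lem:linear}
Let $C$ be a selector with $k$ address inputs, $n$ data inputs and excess $e$, in
which every AND-type gate has an address input as an argument. Then
$n\le(k+1)(e+1)$.
\end{lemma}
\begin{proof}
The hypothesis is preserved by fixing data inputs and removing gates. It is also
preserved by the reversal in Proposition~\ref{prop:R1}, which changes only XOR-type
gates. We use induction on $e\ge0$. The case $n=1$ is trivial. If $C$ is not reduced
or violates~\ref{R1}, we decrease the excess and lose at most one data input.

Otherwise all controls are address inputs or their negations, so
$\rk\{1,\dots,n\}\le k+1$. If~\ref{R2} fails, Proposition~\ref{prop:R2} shows that
$n\le k+1$, or that we can decrease the excess and lose at most $k+1$ data inputs. If
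$C$ is in regular form, the set of all indices is decoupled. Lemmas~\ref{lem:rank}
and~\ref{lem:core}\ref{core:count} then give $n\le(k+1)e$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main},
part~\ref{main:linear}]
Let $C$ compute $\mux_n$, be linear in the data and have excess $e$. Let $L$ be the
number of its gates that are not descendants of data inputs. Turn these gates into
new address inputs, and extend each $\alpha_j$ by their values. The resulting selector
has $k+L$ address inputs and excess $e-L$, and Lemma~\ref{lem:linear} applies to it.
Therefore
\[
n\le(k+L+1)(e-L+1)\le\frac{(k+e+2)^2}{4},
\]
and $|C|=2n+e-2\ge2n+2\sqrt n-k-4$.
\end{proof}

\section{Further Research}\label{sec:further}

The proof of Proposition~\ref{prop:regular} allows every core gate both to supply a new
control and to merge data selected by all earlier controls. In the chain circuit, only
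every second chain gate does both. We do not know whether this can be improved.

\begin{question}
Is $\M(n)=2n+(\sqrt3+o(1))\sqrt n$?
\end{question}

A similar gap exists for the threshold-2 function. Over the full binary basis it needs
$2n-3$ gates~\cite{KM65}, and $2n+O(\sqrt n)$ gates suffice, see~\cite{KPS26}.
Proposition~\ref{prop:R1} does not carry over, since it substitutes arbitrary functions
for inputs.

\begin{question}
Does the threshold-2 function require $2n+\Omega(\sqrt n)$ gates over the full binary
basis?
\end{question}

\section{Conclusion}\label{sec:conclusion}

The circuit complexity of the multiplexer over the full binary basis is
$2n+\Theta(\sqrt n)$, with the coefficient of $\sqrt n$ asymptotically between $\sqrt2$
and $\sqrt3$. The same bounds hold for circuits of AND and OR gates with free negations.
For circuits linear in the data the coefficient is exactly $2$. Thus, although the
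multiplexer is a linear function of its data for each address, for large $n$ none of its
optimal circuits is linear in the data.

\end{document}
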